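\documentclass{amsart}
\usepackage{amssymb}

\def \bZ{{\mathbb Z}}
\def \bQ{{\mathbb Q}}
\def \cH{{\mathcal H}}
\def \cB{{\mathcal B}}
\def \cO{{\mathcal O}}
\def \fg{{\mathfrak g}}
\def \ra{\rightarrow}
\def \<{\langle}
\def \>{\rangle}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\begin{document}
\title[Arithmetic Chern connections]{Arithmetic Chern connections on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buium and Dupuy attached to each split classical group a lift of Frobenius on the $p$-adic completion of $GL_n$, its arithmetic Chern connection, and studied its compatibility with the normalizer of a maximal torus and with root subgroups. We extend this theory to all reductive groups and find the primes for which the extension exists. The completion of a split reductive group carries a lift of Frobenius compatible with left and right translation by the normalizer of a maximal torus if and only if $p$ is good and the center is smooth. When this holds and $p$ is odd, every involution of the group has a Chern connection that is compatible with the normalizer and with all roots of the fixed group. The result covers the exceptional groups and inner involutions. It also shows that the hypothesis $p\nmid n$ for $SL_n$ is necessary, and that the short roots of $SO_{2r+1}$ form no exception.
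\end{abstract}

\section{Main concepts and results}

\subsection{Introduction}
In the arithmetic calculus of \cite{char} the role of a vector field is played by a lift of Frobenius on a $p$-adic formal scheme. Within this calculus Buium and Dupuy \cite{BD} constructed analogues of Chern connections. For $p$ odd and $q\in GL_n$ with $q^t=\pm q$ they imposed two conditions, relating a lift of Frobenius to the form $q$ and to the entrywise power map $x\mapsto x^{(p)}=(x_{ij}^p)$. They showed that these conditions have exactly one solution \cite[Theorem 1.1]{BD}. For the split classical groups (with $p\nmid n$ in the case of $SL_n$) they proved that the solution respects the normalizer of a maximal torus, and also the root subgroups other than the short ones of $SO_{2r+1}$ \cite[Theorem 1.5]{BD}.

All of this rests on the map $x\mapsto x^{(p)}$. That map has no evident counterpart on an exceptional group, and even on $GL_n$ it is unsuitable for inner involutions \cite[Theorem 1.8]{BD}. In this paper we decide exactly when a reductive group has a substitute for it. We then construct Chern connections, with the compatibilities above, for all involutions of such a group.

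\subsection{Lifts of Frobenius}
Let $p$ be a prime; we allow $p=2$ unless we say otherwise. Let $k$ be an algebraic closure of ${\mathbb F}_p$, let $R=W(k)$, and let $\phi$ be the Frobenius automorphism of $R$. For a smooth affine $R$-scheme $Y$ we write $\widehat{Y}$ for the $p$-adic completion. A {\it lift of Frobenius}, or simply a {\it lift}, is an endomorphism $\phi_Y$ of $\widehat{Y}$ that lies over $\phi$ and reduces modulo $p$ to the absolute Frobenius. It acts on $Y(R)$ by $x\mapsto \phi_Y(x):=\phi_Y\circ x\circ \phi^{-1}$. A closed subscheme is {\it horizontal} if $\phi_Y$ preserves its ideal.

Suppose $Y$ is defined over $\bZ$, and let $\Fr$ be the corresponding Frobenius endomorphism of the $k$-scheme $Y_k$. Then a lift amounts to an $R$-morphism $\Phi:\widehat{Y}\ra\widehat{Y}$ reducing to $\Fr$, the two being related by $\phi_Y(x)=\phi^{-1}(\Phi(x))$. We use both descriptions, and reserve the capital letter for the second.

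\subsection{Compatibilities with translations and involutions}
The following notions are those of \cite{BD}. Let $G$ be a smooth affine group scheme over $R$ and $H$ a smooth closed subgroup scheme. A lift $\phi_G$ is {\it left compatible} with $H$ if $H$ is horizontal and $\phi_G(hx)=\phi_G(h)\phi_G(x)$ for $h\in H$, $x\in G$. {\it Right compatibility} is defined symmetrically, and {\it bicompatibility} means both.

An {\it involution} is an automorphism $\tau$ of $G$ with $\tau^2=1$. We put $x^{-\tau}=(x^{\tau})^{-1}$ and
$$G^+=\{x;\ x^{\tau}=x\},\qquad G^-=\{x;\ x^{-\tau}=x\},\qquad S=(G^+)^{\circ}.$$
For $g\in G(R)$ let $\cH_g(x)=gx^{-\tau}x$ and $\cB_g(x,y)=gx^{-\tau}y$. Fix a lift $\phi_0$ on $\widehat{G}$, the {\it base lift}. A lift $\phi_G$ is a {\it Chern connection} for $(\tau,g)$ if
\begin{equation}\label{chern}
\cH_g(\phi_G(x))=\phi_0(\cH_g(x)),\qquad
\cB_g(\phi_G(x),\phi_0(x))=\cB_g(\phi_0(x),\phi_G(x)).
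\end{equation}
These two identities are called {\it $\cH_g$-horizontality} and {\it $\cB_g$-symmetry}. An {\it anti-involution} is a map $\sigma$ such that $x\mapsto x^{-\sigma}$ is an involution. Inversion is an example, and so is transposition on $GL_n$.

\subsection{Reductive groups}\label{redintro}
Let $G$ be a reductive group scheme over $R$ (with connected fibers). It is split, and we fix a Chevalley model over $\bZ$. We write $T$ for the split maximal torus, $N$ for its normalizer, $Z$ for the center of $G$, $X$ for the character lattice, and $\Sigma\subset X$ for the set of roots. The center is smooth exactly when $X/\bZ\Sigma$ has no $p$-torsion. The prime $p$ is {\it good} if it divides no coefficient of the highest root of any component of $\Sigma$. Thus the bad primes are: none in type $A$; $2$ in types $B,C,D$; $2,3$ in types $G_2,F_4,E_6,E_7$; and $2,3,5$ in type $E_8$.

Each root subgroup has a parametrization $u_{\alpha}:{\mathbb G}_a\ra G$ over $\bZ$, unique up to sign; let $X_{\alpha}$ be its tangent vector. A lift is {\it compatible with the root} $\alpha$ if
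$$\Phi(u_{\alpha}(z))=u_{\alpha}(z^p).$$
For $p$ odd the sign is immaterial, and for $p=2$ we require this for one of the two signs. We call a lift {\it standard} if it is bicompatible with $N$ and compatible with every root. The lift $\Phi(x)=x^{(p)}$ on $\widehat{GL_n}$ is standard.

Suppose $p$ is odd and $\tau$ is an involution, defined over $\bZ$, that preserves $T$ and a Borel subgroup containing $T$. Then $T_S=(T\cap G^+)^{\circ}$ is a maximal torus of $S$, with normalizer $N_S=N\cap S$. Each root space of $S$ is spanned by a vector $X_{\alpha}$ fixed by $\tau$, or by a vector $X_{\alpha}+\tau X_{\alpha}$ with $\tau\alpha\neq\alpha$; see Section \ref{invol}. We parametrize the root subgroup of $S$ so that this is its tangent vector, and define compatibility with a root of $S$ by the same formula as before. For $SO_n$ and $Sp_n$ these are, up to sign, the usual matrix parametrizations considered in \cite{BD}.

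\subsection{Main result on reductive groups}
The next theorem combines Propositions \ref{exist}, \ref{section} and \ref{obstruction}.

\begin{theorem}\label{main}
Let $G$ be a reductive group scheme over $R$, with $p$ arbitrary. The following are equivalent.

1) (Condition on $p$) The prime $p$ is good for $G$ and the center of $G$ is smooth.

2) (Standard lifts) There is a standard lift of Frobenius on $\widehat{G}$.

3) (Compatibility with the normalizer) There is a lift of Frobenius on $\widehat{G}$ that is bicompatible with $N$.

4) (Centralizers modulo $p^2$) Every $n\in N(k)$ has a lift $\tilde{n}\in N(R/p^2)$ with the following property: each element of $G(k)$ commuting with $n$ lifts to an element of $G(R/p^2)$ commuting with $\tilde{n}$.
\end{theorem}

\begin{remark}
Standard lifts therefore exist on $GL_n$ and $PGL_n$ for all $p$. For a simple group not of type $A$ they exist exactly when $p\geq 3$ (types $B,C,D$), $p\geq 5$ (types $G_2,F_4,E_6,E_7$), or $p\geq 7$ (type $E_8$). On $SL_n$ they exist exactly when $p\nmid n$. In \cite{BD} this last hypothesis enters through an $n$-th root of a determinant. Theorem \ref{main} shows that no other construction can avoid it.
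\end{remark}

\subsection{Main results on involutions}
We begin with a statement for arbitrary groups; see Propositions \ref{criterion} and \ref{average}.

\begin{theorem}\label{abstractthm}
Let $p$ be odd and let $G$ be a smooth affine group scheme over $R$, with an involution $\tau$.

1) (Criterion) Let $\phi_0$ be a lift and $g\in G(R)$. A Chern connection for $(\tau,g)$ exists if and only if $\phi_0\circ\cH_g$ takes its values in $gG^-$. It is then unique, and equals
\begin{equation}\label{formula}
\phi_0\cdot\big((\cH_g\circ\phi_0)^{-1}\cdot(\phi_0\circ\cH_g)\big)^{1/2}.
\end{equation}

2) (Base lifts) There is a lift $\phi_0$ commuting with $x\mapsto x^{-\tau}$. For any such base lift, $(\tau,1)$ has a Chern connection.
\end{theorem}

Now let $G$ be reductive and let $\sigma$ be an anti-involution of $G$, defined over $\bZ$ and preserving $T$. Call $q\in G(R)$ {\it admissible} if $q^{\sigma}=\zeta q$ for some $\zeta\in Z(R)$ of finite order. Then
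$$x^{\tau_q}:=q^{-1}x^{-\sigma}q$$
is an involution, and for the pair $(\tau_q,q)$ we have $\cH_q(x)=x^{\sigma}qx$ and $\cB_q(x,y)=x^{\sigma}qy$. The following is proved in Propositions \ref{base}--\ref{all}.

\begin{theorem}\label{pairs}
Let $p$ be odd and good for $G$, and let the center of $G$ be smooth. For each $\sigma$ as above there is a standard lift $\phi_0$ commuting with $\sigma$. Take any such $\phi_0$ as base lift.

1) (Chern connections) For every admissible $q$ there is a unique Chern connection $\phi_q$ for $(\tau_q,q)$. It satisfies $\phi_q(xn)=\phi_q(x)\phi_0(n)$ for $n\in N$. A smooth closed subgroup scheme that contains $q$ and is $\sigma$-stable and $\phi_0$-horizontal is also $\phi_q$-horizontal.

2) (Compatibility with the normalizer) If in addition $q\in N(\bZ)$, then $S$ is $\phi_q$-horizontal, and $\phi_q$ is right compatible with $N$ and left compatible with $N\cap S$.

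3) (Compatibility with roots) If moreover $\tau_q$ preserves a Borel subgroup containing $T$, then $\phi_q$ is compatible with every root of $S$.

4) (All involutions occur) Every involution of $G$ is a $\tau_q$ as in 3), for a suitable Chevalley model and a suitable $\sigma$. For fixed $\sigma$, every involution that differs from $x\mapsto x^{-\sigma}$ by an inner automorphism is $\tau_q$ for an admissible $q$.
\end{theorem}

\begin{remark}
By Theorem \ref{main}, if $p$ is bad or the center is not smooth then no base lift is bicompatible with $N$, and assertion 2 fails for the trivial involution whatever the base lift. The uniqueness in assertion 1 is relative to $\phi_0$; we do not claim that $\phi_0$ is unique.
\end{remark}

\begin{remark}\label{short}
Take $G=GL_n$, $\sigma$ the transposition, and $\Phi_0(x)=x^{(p)}$. Theorem \ref{pairs} then gives assertions 1 and 2 of \cite[Theorem 1.1]{BD}, and the orthogonal and symplectic cases of \cite[Theorem 1.5]{BD}, with one difference. In the version cited, assertion 3 of the latter theorem says that the Chern connection is {\it not} compatible with the short roots of $SO_{2r+1}$. This is incorrect: the exception is needed for $\Phi_0$, but not for the Chern connection. Example \ref{so3} checks this directly.

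We add two complements to \cite[Theorem 1.1]{BD}. Its existence assertion fails for $p=2$ and every $n\geq 2$ (Proposition \ref{two}). Its third assertion, proved there for $q=1$, holds for every hermitian $q$ (Proposition \ref{hermitian}).
\end{remark}

\subsection{Comparison with earlier work}
The Chern connections of \cite{BD} were studied further in \cite{foundations, BB}, and extended to ramified bases with several Frobenius lifts in \cite{BM}. These connections live on $GL_n$ and its classical subgroups. For general linear algebraic groups, Buium \cite{Lie} considered a different invariance condition and showed that it essentially singles out tori. Hayashi \cite{Ha} constructs equivariant lifts for actions of linearly reductive group schemes. The group $N$ is linearly reductive only when $p$ is prime to the order of the Weyl group, so the difficulty in Theorem \ref{main} lies in the primes dividing that order.

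The uniqueness in Theorem \ref{abstractthm}, and the identity behind \eqref{formula}, are due to Buium and Dupuy \cite[\S 3]{BD}; the criterion is a short step beyond them. Once the base lift is available, assertions 1 and 2 of Theorem \ref{pairs} follow the pattern of \cite[\S 5]{BD}. The use of an invariant complement to $\Lie(G)$ in $\End(V)$ goes back to Richardson \cite{Ri}. Detecting bad primes by subgroups of maximal rank is classical \cite{SS}. Herpel \cite{He} uses both ideas to prove that all centralizers in $G_k$ are smooth exactly when $p$ is {\it pretty good}. Condition 1 of Theorem \ref{main} is strictly weaker than this, since it puts no restriction on the fundamental group and so allows $PGL_p$.

\subsection{Organization of the paper}
Section 2 collects the facts we quote. Section 3 proves Theorem \ref{abstractthm}. Sections 4 and 5 prove Theorem \ref{main}, the first by constructing standard lifts and the second by finding the obstruction. Theorem \ref{pairs} is proved in Section 6, and Section 7 returns to $GL_n$.

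\section{Review of lifts and of reductive groups}

Identities between $\phi$-linear morphisms of completions of smooth affine schemes may be checked on $R$-points. A smooth closed subscheme is horizontal as soon as its set of $R$-points is preserved. See \cite[\S 2]{BD} for both facts.

Let $G$ be a smooth affine group scheme over $R$, with Lie algebra $\fg$, and let $A$ be a $p$-adically complete $R$-algebra. Put $G^1(A)=\ker(G(A)\ra G(A/p))$. For $m\geq 1$ we have an isomorphism
$$e:\fg\otimes (p^mA/p^{m+1}A)\ra\ker\big(G(A/p^{m+1})\ra G(A/p^m)\big),$$
so $y^{p^m}\ra 1$ for $y\in G^1(A)$. If $p$ is odd, it follows that
$$y^{1/2}:=\lim_m y^{(p^m+1)/2}$$
is the unique square root of $y$ in $G^1(A)$. Taking square roots therefore commutes with automorphisms and anti-automorphisms of $G^1(A)$, and preserves closed subgroup schemes.

The $\phi$-linear morphisms $\widehat{G}\ra\widehat{G}$ form a group under pointwise multiplication. It is $G(A)$, where $A$ is $\cO(\widehat{G})$ made into an $R$-algebra through $\phi$. The lifts of Frobenius form one coset of $G^1(A)$; this set is not empty because $G$ is smooth and affine. Formula \eqref{formula} is to be read in this group.

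We use the following standard facts on reductive groups.

(F1) A pinning of a reductive group over $R$ determines a Chevalley model. Pinned groups are classified by based root data, and automorphisms of the based root datum lift to pinned automorphisms over $\bZ$. Quotients by central subgroup schemes correspond to the lattices between $\bZ\Sigma$ and $X$. See \cite[\S\S 6.1, 7.1]{Co}.

(F2) If a diagonalizable group scheme (for instance $\bZ/2$, when $p$ is odd) acts on a smooth $R$-scheme, the fixed locus is smooth. If it acts by automorphisms on a reductive group, the identity component of the fixed locus is a closed reductive subgroup scheme. See \cite[A.8.10, A.8.12]{CGP} and \cite[\S 3.1]{Co}.

(F3) For $p$ odd, every involution of $G_k$ preserves a Borel subgroup and a maximal torus in it \cite[Theorem 7.5]{St}.

Finally, the group $N(\bZ)$ is finite and meets every component of $N$, and $T(\bZ)$ is killed by $2$. So for $p$ odd the formula
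\begin{equation}\label{PhiN}
\Phi_N(tn)=t^pn,\qquad t\in T,\ \ n\in N(\bZ),
\end{equation}
defines an endomorphism of the group scheme $N$ that reduces to $\Fr$. We write $n_{\alpha}\in N(\bZ)$ for a representative of the reflection in $\alpha$.

\section{Abstract Chern connections}

In this section $p$ is odd and $G$ is any smooth affine group scheme over $R$.

\begin{proposition}\label{criterion}
Assertion 1 of Theorem \ref{abstractthm} holds.
\end{proposition}

{\it Proof}. We work in the group of $\phi$-linear morphisms and write $y^*=y^{-\tau}$. Put
$$a=\phi_0^*\cdot\phi_0,\qquad b=g^{-1}\cdot(\phi_0\circ\cH_g).$$
Then $a^*=a$. Also $a\equiv b$ mod $p$, since the absolute Frobenius commutes with all morphisms. The condition in the statement says that $b^*=b$.

Every lift has the form $\phi_0\cdot\Lambda$ with $\Lambda\equiv 1$ mod $p$, and \eqref{chern} becomes
$$\Lambda^*a\Lambda=b,\qquad \Lambda^*a=a\Lambda.$$
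The first equation forces $b^*=b$. The two together give $a\Lambda^2=b$, that is, $\Lambda=(a^{-1}b)^{1/2}$, which is \eqref{formula}.

Conversely, let $b^*=b$ and define $\Lambda=(a^{-1}b)^{1/2}$. The anti-automorphism $y\mapsto a^{-1}y^*a$ fixes $a^{-1}b$, hence fixes $\Lambda$. So $\Lambda^*a=a\Lambda$, and $\Lambda^*a\Lambda=a\Lambda^2=b$.
\qed

\medskip

For $a\equiv b$ mod $p$ we imitate the geometric mean of positive matrices and set
$$M(a,b)=a(a^{-1}b)^{1/2}.$$
This is the unique $c\equiv a$ mod $p$ with $ca^{-1}c=b$. From this description we get, for any anti-involution $\sigma$ and any $h,h'$,
\begin{equation}\label{mean}
\begin{array}{ll}
M(a,a)=a, & M(a,b)=M(b,a),\\
M(a,b)^{\sigma}=M(a^{\sigma},b^{\sigma}),\quad & M(hah',hbh')=hM(a,b)h'.
\end{array}
\end{equation}

\begin{proposition}\label{average}
Let $\sigma$ be an anti-involution and $\phi_1$ a lift. Then
$$\phi_0=M(\phi_1,\sigma\circ\phi_1\circ\sigma)$$
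is a lift commuting with $\sigma$. In particular assertion 2 of Theorem \ref{abstractthm} holds.
\end{proposition}

{\it Proof}. The map $\phi_2=\sigma\circ\phi_1\circ\sigma$ is a lift, so $\phi_0$ is one as well. By \eqref{mean}, $\sigma\circ\phi_0\circ\sigma=M(\phi_2,\phi_1)=\phi_0$. Now take $x^{\sigma}=x^{-\tau}$. A lift commuting with $\sigma$ preserves its fixed locus $G^-$, which contains the image of $\cH_1$. So Proposition \ref{criterion} applies.
\qed

\section{Existence of standard lifts}

For a simple group we first construct a lift on the endomorphisms of a small representation. We then bring it back to the group by means of the following lemma.

\begin{lemma}\label{retract}
Let $\rho:G\ra GL(V)$ be a representation of a smooth affine group scheme on a finite free $R$-module. Let $\pi:\End(V)\ra\fg$ be a $G$-equivariant linear map with $\pi\circ d\rho=\mathrm{id}$. Let $A$ be a $p$-adically complete $R$-algebra, $\bar{g}\in G(A/p)$, and $y\in\End(V)\otimes A$ with $y\equiv\rho(\bar{g})$ mod $p$. Then there is a unique $g=r(\bar{g},y)\in G(A)$ lifting $\bar{g}$ such that
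$$\pi(\rho(g)^{-1}y-1)=0.$$
The map $r$ is functorial in $A$, and for $a,b,g\in G(A)$, with bars denoting reduction,
$$r(\bar{g},\rho(g))=g,\qquad r(\bar{a}\bar{g}\bar{b},\rho(a)y\rho(b))=a\cdot r(\bar{g},y)\cdot b.$$
\end{lemma}

{\it Proof}. Suppose the equation has been solved modulo $p^m$, $m\geq 1$, and lift the solution to $g\in G(A/p^{m+1})$. The other lifts are $g\cdot e(Y)$. Since $\rho(g)^{-1}y\equiv 1$ mod $p$, replacing $g$ by $g\cdot e(Y)$ changes the left side of the equation by $-Y$. So exactly one lift is a solution modulo $p^{m+1}$. This gives existence and uniqueness.

Replacing $(g,y)$ by $(agb,\rho(a)y\rho(b))$ conjugates $\rho(g)^{-1}y-1$ by $\rho(b)^{-1}$. The remaining assertions now follow from uniqueness.
\qed

\begin{proposition}\label{simple}
Let $G$ be simple and simply connected, not of type $A$, and let $p$ be good. Then $\widehat{G}$ has a standard lift.
\end{proposition}

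{\it Proof}. Note that $p$ is odd. Choose a lattice stable under the Chevalley model in the irreducible representation listed below, and let $V$ be its tensor product with $\bZ_p$. Let $V_0$ be the zero weight space.
$$
\begin{array}{c|cccccccc}
 & B_l & C_l & D_l & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\rank V & 2l+1 & 2l & 2l & 7 & 26 & 27 & 56 & 248\\
\rank V_0 & 1 & 0 & 0 & 1 & 2 & 0 & 0 & 8\\
d & 2 & 1 & 2 & 2 & 6 & 6 & 12 & 60
\end{array}
$$
Here $d=\frac{1}{2}\sum_{\mu}\<\mu,\alpha^{\vee}\>^2$, summed over the weights, for a long root $\alpha$. The nonzero weights have multiplicity one and form a single orbit $\Omega$ of the Weyl group. If $V_0=0$ the representation is minuscule. Otherwise $\Omega$ is the set of short roots (all roots, for $E_8$).

Write $V=V_0\oplus V_1$, where $V_1$ has a basis of integral weight vectors $e_{\mu}$, $\mu\in\Omega$. The group $N(\bZ)$ permutes the $e_{\mu}$ up to sign. We omit $\rho$ from the notation when it is applied to elements of $G$.

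{\it Step 1: the projection $\pi$.} Let $\kappa$ be the trace form of $V$ on $\fg$, and let $H_{\alpha}=[X_{\alpha},X_{-\alpha}]$ be the coroots (with signs chosen accordingly). Invariance gives
$$\kappa(X_{\alpha},X_{-\alpha})=\tfrac{1}{2}\kappa(H_{\alpha},H_{\alpha})=:d_{\alpha},\qquad \kappa(H_{\alpha},H)=d_{\alpha}\,\alpha(H)\quad (H\in\Lie T).$$
Here $d_{\alpha}$ is $d$ for long roots. For short roots it is $2d$, or $3d$ in type $G_2$. The simple coroots form a basis of $\Lie T$, so the discriminant of $\kappa$ is, up to sign, a product of numbers $d_{\alpha}$ and the determinant of the Cartan matrix. All these involve only bad primes. Hence $\kappa$ is perfect over $\bZ_p$, and the identity $\kappa(\pi(y),Y)=\tr(y\cdot d\rho(Y))$ defines a map $\pi$ as in Lemma \ref{retract}.

{\it Step 2: root subgroups acting on $V$.} Let $\alpha$ be a root. For $\mu\in\Omega$ with $\mu\neq\pm\alpha$ we have $|\<\mu,\alpha^{\vee}\>|\leq 1$. The representation theory of $SL_2$ gives
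$$u_{\alpha}(z)e_{\mu}=e_{\mu}\ \ \text{if}\ \<\mu,\alpha^{\vee}\>\geq 0,\qquad
u_{\alpha}(z)e_{\mu}=e_{\mu}\pm ze_{\mu+\alpha}\ \ \text{if}\ \<\mu,\alpha^{\vee}\>=-1.$$
If $\alpha\notin\Omega$ then $u_{\alpha}(z)$ fixes $V_0$. If $\alpha\in\Omega$ there are $v_{\alpha}\in V_0$ and $\eta_{\alpha}\in V_0^*$ such that
$$u_{\alpha}(z)e_{-\alpha}=e_{-\alpha}+zv_{\alpha}\pm z^2e_{\alpha},\qquad u_{\alpha}(z)v=v+z\eta_{\alpha}(v)e_{\alpha}\quad (v\in V_0).$$
The coefficients are $\pm 1$ because $n_{\alpha}$ permutes the $e_{\mu}$ up to sign.

Let $\alpha\in\Omega$. Under the corresponding $SL_2$, the space $V\otimes\bQ_p$ has one summand of dimension $3$, and all others have dimension at most $2$. Hence $\eta_{\alpha}(v_{\alpha})=\pm 2$, and $n_{\alpha}$ acts on $V_0$ as a reflection:
\begin{equation}\label{reflection}
1-n_{\alpha}=\pm v_{\alpha}\otimes\eta_{\alpha}\quad\text{on } V_0.
\end{equation}
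In particular $v_{\alpha}$ and $\eta_{\alpha}$ are nonzero modulo $p$. Up to sign, $N(\bZ)$ permutes the $v_{\alpha}$ transitively, and likewise the $\eta_{\alpha}$.

Since $V\otimes\bQ_p$ is absolutely irreducible, the $v_{\alpha}$ span $V_0\otimes\bQ_p$ and the $\eta_{\alpha}$ have no common nonzero zero. By \eqref{reflection}, a nonzero $N(\bZ)$-stable subspace of $V_0$, over any extension of $\bQ_p$, contains some $v_{\alpha}$, hence all of them. So every endomorphism of $V_0$ commuting with $N(\bZ)$ is a scalar.

{\it Step 3: frames.} By a {\it frame} of $V_a$ ($a=0,1$) we mean a finite family of pairs $(w_i,\xi_i)\in V_a\times V_a^*$, $i\in I_a$, that is permuted by $N(\bZ)$ up to a common sign in each pair, and satisfies $\sum_i w_i\otimes\xi_i=\mathrm{id}$.

For $V_1$ take the basis $(e_{\mu})$ and its dual. If $\rank V_0\leq 1$, take a basis of $V_0$ and its dual. In types $F_4$ and $E_8$, the operator $\sum_{\alpha\in\Omega}(1-n_{\alpha})$ on $V_0$ is a scalar. Taking traces, this scalar is $2|\Omega|/\rank V_0$, which is $24$ or $60$ respectively. It is a unit, so by \eqref{reflection} the vectors $v_{\alpha}$, paired with suitable unit multiples of the $\eta_{\alpha}$, form a frame.

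{\it Step 4: a lift on $\End(V)$.} Extend each $\xi_i$ by zero on the other summand of $V$. For $y\in\End(V)$ let $y_{ab}$ be its block $V_b\ra V_a$, and define polynomial maps
$$F_{ab}(y)=\sum_{i\in I_a,\ j\in I_b}\xi_i(yw_j)^p\, w_i\otimes\xi_j.$$
The frames are defined over $\bZ_p$, so $F_{ab}(y)\equiv (y_{ab})^{(p)}$ mod $p$ in any $\bZ_p$-bases of $V_0$ and $V_1$. The frames consist of weight vectors, $N(\bZ)$ permutes them up to sign, and $p$ is odd. Therefore
\begin{equation}\label{equivariant}
F_{ab}(nyn')=\Phi_N(n)F_{ab}(y)\Phi_N(n'),\qquad n,n'\in N.
\end{equation}

We claim that there are constants $c_{ab}\in 1+p\bZ_p$, independent of $\alpha$, with
\begin{equation}\label{constants}
F_{ab}(u_{\alpha}(z))=c_{ab}\cdot u_{\alpha}(z^p)_{ab}\quad\text{for all } \alpha\in\Sigma.
\end{equation}
The entries of $u_{\alpha}(z)_{11}$ are $0$ or $\pm z^j$, so we can take $c_{11}=1$. The block $u_{\alpha}(z)_{00}$ is the identity. By \eqref{equivariant}, $F_{00}(1)$ commutes with $N(\bZ)$, so it is a scalar $c_{00}$, and $c_{00}\equiv 1$ mod $p$.

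The two remaining blocks vanish unless $\alpha\in\Omega$. In that case
$$u_{\alpha}(z)_{01}=z\,v_{\alpha}\otimes e_{-\alpha}^*,\qquad F_{01}(u_{\alpha}(z))=z^pf(v_{\alpha})\otimes e_{-\alpha}^*,$$
where $f(v)=\sum_{i\in I_0}\xi_i(v)^pw_i$. The map $f$ is odd and commutes with $N(\bZ)$. So $f(v_{\alpha})$ lies in the $(-1)$-eigenspace of $n_{\alpha}$, that is, $f(v_{\alpha})=c_{01}v_{\alpha}$. By transitivity $c_{01}$ does not depend on $\alpha$. As $f(v_{\alpha})\equiv v_{\alpha}\not\equiv 0$ mod $p$, we have $c_{01}\in 1+p\bZ_p$. The same argument in $V_0^*$, with $\eta_{\alpha}$ in place of $v_{\alpha}$, gives $c_{10}$. This proves \eqref{constants}.

{\it Step 5: conclusion.} Put $F=\sum_{a,b}c_{ab}^{-1}F_{ab}$. Then $F(\rho(x))\equiv\rho(\Fr\bar{x})$ mod $p$, so we can define $\Phi:\widehat{G}\ra\widehat{G}$ by
$$\Phi(x)=r\big(\Fr\bar{x},\,F(\rho(x))\big).$$
This morphism reduces to $\Fr$. By \eqref{constants} and Lemma \ref{retract} it satisfies $\Phi(u_{\alpha}(z))=u_{\alpha}(z^p)$, and in particular $\Phi(1)=1$. By \eqref{equivariant} and Lemma \ref{retract} it satisfies $\Phi(nxn')=\Phi_N(n)\Phi(x)\Phi_N(n')$. So $\Phi$ restricts to $\Phi_N$ on $N$, and it is standard.
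\qed

\begin{lemma}\label{isogeny}
Let $G$ be reductive, $D$ a closed subgroup scheme of $Z$, and $G'=G/D$.

1) If $\widehat{G}$ has a standard lift, so does $\widehat{G'}$.

2) If $D$ is finite of order prime to $p$ and $\widehat{G'}$ has a standard lift, so does $\widehat{G}$.
\end{lemma}

{\it Proof}. The map $G\ra G'$ is a $D$-torsor. The group $N$ is the preimage of the corresponding normalizer in $G'$, and root subgroups map isomorphically to root subgroups.

1) A standard lift $\Phi$ restricts to an endomorphism of $\widehat{T}$ reducing to $t\mapsto t^p$. Homomorphisms of split tori are determined by their reductions, so $\Phi(t)=t^p$. Hence $\Phi(dx)=d^p\Phi(x)$ for $d\in D$. So $\Phi$ descends to $\widehat{G'}$, and the identities making it standard descend too, by faithful flatness.

2) Now $G\ra G'$ is \'etale. So there is a unique $\Phi:\widehat{G}\ra\widehat{G}$ that reduces to $\Fr$ and lies over the given lift. It preserves $N$. Each required identity is an equality of two morphisms to $\widehat{G}$ that agree modulo $p$ and after projection to $\widehat{G'}$. By \'etaleness they agree.
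\qed

\begin{proposition}\label{exist}
If $p$ is good for $G$ and $Z$ is smooth, then $\widehat{G}$ has a standard lift.
\end{proposition}

{\it Proof}. Let $Q=\bZ\Sigma$. The torsion subgroup of $X/Q$ has order prime to $p$. So there is a sublattice of $X$ that contains $Q$, has index prime to $p$, and has torsion free quotient by $Q$. By assertion 2 of Lemma \ref{isogeny} we may assume that $X/Q$ is free. Then $Z$ is a torus, and $Q$ is a direct summand of $X$.

Let $\tilde{G}$ be a product with one factor for each component of $\Sigma$. The factor is $GL_n$ for a component of type $A_{n-1}$, and the simply connected simple group for any other component. By Proposition \ref{simple} and the example of $x^{(p)}$, the completion of $\tilde{G}$ has a standard lift. So does that of $\tilde{G}\times Z$, with $t\mapsto t^p$ on the second factor.

Let $\tilde{X}\supset Q$ be the character lattice of $\tilde{G}$, and let $P$ be the weight lattice of $\Sigma$. Pairing with coroots gives maps $X\ra P$ and $\tilde{X}\ra P$, and the second is surjective. Since $Q$ has a free complement in $X$, there is a map $X\ra\tilde{X}$ that is the identity on $Q$ and commutes with the maps to $P$. The resulting map
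$$X\ra\tilde{X}\oplus X/Q$$
is injective, matches the roots, and respects the pairings with coroots. By (F1), $G$ is a quotient of $\tilde{G}\times Z$ by a central subgroup scheme. Assertion 1 of Lemma \ref{isogeny} ends the proof.
\qed

\section{The obstruction}

Put $R_2=R/p^2$. Proposition \ref{exist} shows that 1) implies 2) in Theorem \ref{main}, and trivially 2) implies 3). Here we prove the two remaining implications.

\begin{proposition}\label{section}
In Theorem \ref{main}, 3) implies 4).
\end{proposition}

{\it Proof}. Let $\Phi$ be bicompatible with $N$. If $f$ is a regular function on the Chevalley model, then $f\circ\Phi=f^p+ph$ for some $h\in\cO(\widehat{G})$. So for $x\in G(R_2)$ the point $\Phi(x)\in G(R_2)$ depends only on $\bar{x}\in G(k)$. As $\Fr$ is an automorphism of $G(k)$, the formula $s(\Fr\bar{x})=\Phi(x)$ defines a set theoretic section $s:G(k)\ra G(R_2)$.

This section maps $N(k)$ into $N(R_2)$, and for $n\in N(k)$ we have $s(nx)=s(n)s(x)$ and $s(xn)=s(x)s(n)$. So $\tilde{n}=s(n)$ has the required property.
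\qed

\begin{lemma}\label{roots}
Suppose $p$ is bad for $G$ or $Z$ is not smooth. Then there is a set of roots
$$\Pi=\{\alpha_{ij};\ 1\leq i\leq m,\ 1\leq j\leq p-1\},\qquad m\geq 1,$$
that is a base of $\Sigma\cap\bZ\Pi$, and whose connected components are the chains $\alpha_{i1},\dots,\alpha_{i,p-1}$, each of type $A_{p-1}$. Moreover there are integers $c_1=1,c_2,\dots,c_m$ and $\chi\in X$ with
\begin{equation}\label{chi}
p\chi=\sum_ic_i\sum_j j\,\alpha_{ij}.
\end{equation}
\end{lemma}

{\it Proof}. We first find a set $\Pi_0$ that is a base of $\Sigma\cap\bZ\Pi_0$ and is linearly dependent in $X/pX$. If $Z$ is not smooth, take a base of $\Sigma$. If $p$ is bad, it divides the coefficient $h$ of a simple root $\beta$ in the highest root $\theta$ of some component. Let $\Pi_0$ be obtained from the base of $\Sigma$ on replacing $\beta$ by $-\theta$. It is dependent modulo $p$, by the expansion of $\theta$. The roots in $\bZ\Pi_0$ are those whose $\beta$-coefficient is $0$ or $\pm h$, and $\Pi_0$ is a base for them because $\theta$ is highest.

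Let $\Pi\subset\Pi_0$ be a minimal subset that is dependent modulo $p$. It is a base of $\Sigma\cap\bZ\Pi$, and there is a relation $\sum_{\alpha\in\Pi}m_{\alpha}\alpha\in pX$ with every $m_{\alpha}$ prime to $p$. Pairing with coroots gives, for each connected component $\Pi'$ of $\Pi$,
\begin{equation}\label{cartan}
\sum_{\alpha\in\Pi'}m_{\alpha}\<\alpha,\beta^{\vee}\>\equiv 0\ \ \text{mod } p,\qquad\beta\in\Pi'.
\end{equation}

Let $p=2$. If $\Pi'$ had rank at least $2$, then \eqref{cartan} would force $\<\alpha,\beta^{\vee}\>=-2$ for every end node $\beta$ and its neighbor $\alpha$. But there are at least two end nodes, and at most one has this property. So $\Pi'$ has type $A_1$.

Let $p$ be odd. By \eqref{cartan}, $p$ divides the determinant of the Cartan matrix of $\Pi'$. So $\Pi'$ has type $A_l$ with $p\mid l+1$, or type $E_6$ with $p=3$. Along a simply laced chain that starts at an end node, \eqref{cartan} shows that the coefficients are $m_1,2m_1,3m_1,\dots$ modulo $p$. In type $E_6$ the coefficient at the branch node would then vanish, which is excluded. In type $A_l$ we get $l<p$, so $l=p-1$.

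In all cases the relation has the form \eqref{chi} modulo $p$, and we may scale it so that $c_1=1$.
\qed

\begin{proposition}\label{obstruction}
In Theorem \ref{main}, 4) implies 1).
\end{proposition}

{\it Proof}. Assume that 4) holds and 1) fails. Take $\Pi$, $c_i$ and $\chi$ from Lemma \ref{roots}.

{\it Step 1: passage to a subgroup.} Let $D\subset T$ be the scheme theoretic intersection of the kernels of the roots in $\Pi$, and let $H$ be the identity component of the centralizer of $D$. By (F2), $H$ is reductive, with maximal torus $T$ and root system $\Sigma\cap\bZ\Pi$. We have $\fg=\Lie(H)\oplus{\mathfrak m}$ as $H$-modules, where ${\mathfrak m}$ is the sum of the nontrivial weight spaces of $D$.

We claim that $H$ also satisfies 4). Let $n\in N(k)\cap H(k)$, and let $\tilde{n}$ be given by 4) for $G$. Two lifts of $n$ to $N(R_2)$ differ by an element of $T(R_2)$, so $\tilde{n}\in H(R_2)$. Let $x\in H(k)$ commute with $n$, and let $\tilde{x}\in G(R_2)$ be a lift commuting with $\tilde{n}$. There is a unique factorization
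$$\tilde{x}=x_1\cdot e(Y),\qquad x_1\in H(R_2),\quad Y\in{\mathfrak m}\otimes pR_2.$$
Conjugation by $\tilde{n}$ respects this factorization, so $x_1$ commutes with $\tilde{n}$. This proves the claim.

{\it Step 2: a matrix model.} Define
$$L=\Big\{(g_i)\in GL_p^m;\ \prod_i\det(g_i)^{c_i}=1\Big\},\qquad
C=\Big\{(\lambda_i)\in{\mathbb G}_m^m;\ \prod_i\lambda_i^{c_i}=1\Big\}.$$
Since $c_1=1$, the group $L$ is reductive, and $C$, embedded by scalar matrices, is a central torus in it.

Let $\varepsilon_{ij}$ be the diagonal characters of $L$, and identify $\alpha_{ij}$ with $\varepsilon_{ij}-\varepsilon_{i,j+1}$. The characters trivial on $C$ are generated by the roots and by $\chi'=-\sum_ic_i\varepsilon_{ip}$. The relation $\sum_ic_i\sum_j\varepsilon_{ij}=0$ gives $p\chi'=\sum_ic_i\sum_jj\alpha_{ij}$. Comparing with \eqref{chi}, we see that the character lattice of $L/C$ is $\bZ\Pi+\bZ\chi\subset X$.

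By (F1) there is a central quotient map $f:H\ra L/C$ carrying $T$ onto the diagonal torus. Let $\iota:SL_p^m\ra H$ be the simply connected cover of the derived group, identified so that $f\circ\iota$ is the obvious map.

{\it Step 3: commuting elements.} Let $w\in SL_p(k)$ be the matrix of the cyclic permutation $e_j\mapsto e_{j+1}$, with indices modulo $p$. For $a\in k$ the matrix $(1-a)+aw$ has determinant $(1-a)^p+a^p=1$. So
$$n_0=(w,\dots,w),\qquad x_a=((1-a)+aw,1,\dots,1)$$
are commuting elements of $SL_p^m(k)$. Apply 4) for $H$ to $n=\iota(n_0)$, and let $\tilde{n}$ be the resulting lift. The map $L\ra L/C$ is smooth, so $f(\tilde{n})$ is the image of some $\nu=(\nu_i)\in L(R_2)$ reducing to $n_0$. This element normalizes the diagonal torus, so $\nu_ie_j\in R_2^{\times}e_{j+1}$. We fix $\nu$ once and for all, and write $\det\nu_1=1+pb$ with $b\in k$.

Let $a\in k$. In the same way, a lift of $\iota(x_a)$ commuting with $\tilde{n}$ yields $y\in L(R_2)$ that reduces to $x_a$ and satisfies $y\nu y^{-1}=\lambda\nu$ for some $\lambda\in C(R_2)$. Here $\lambda\equiv 1$ mod $p$, so $\lambda_i^p=1$. The matrices $t_i=\diag(1,\lambda_i,\dots,\lambda_i^{p-1})$ then satisfy
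$$t_i\nu_it_i^{-1}=\lambda_i\nu_i,\qquad \prod_i\det(t_i)^{c_i}=\Big(\prod_i\lambda_i^{c_i}\Big)^{p(p-1)/2}=1.$$
After replacing $y_i$ by $t_i^{-1}y_i$, we may assume that $y\in L(R_2)$ reduces to $x_a$ and commutes with $\nu$.

{\it Step 4: determinants.} The vector $e_1$ is cyclic for $\nu_i$, so $y_i$ is a polynomial in $\nu_i$ of degree less than $p$. The matrices $1,w,\dots,w^{p-1}$ are linearly independent. So if $\tilde{a}\in R_2$ lifts $a$, there are polynomials $P_i$ with
$$y_1=(1-\tilde{a})+\tilde{a}\nu_1+pP_1(\nu_1),\qquad y_i=1+pP_i(\nu_i)\quad (i\geq 2).$$
For invertible $g$ over $R_2$ we have $\det(g+ph)=\det(g)(1+p\tr(g^{-1}h))$. The trace vanishes identically on the algebra $k[w]$. Hence the terms $pP_i(\nu_i)$ do not affect the determinants, and the equation of $L$ becomes
$$1=\det\big((1-\tilde{a})+\tilde{a}\nu_1\big)=(1-\tilde{a})^p+\tilde{a}^p\det\nu_1.$$
Thus every $a\in k$ is a root of the polynomial
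$$\frac{(1-z)^p+z^p-1}{p}+bz^p\in k[z].$$
The coefficient of $z$ in this polynomial is $-1$, and $k$ is infinite. This contradiction proves the proposition, and with it Theorem \ref{main}.
\qed

\section{Involutions of reductive groups}\label{invol}

Throughout this section $p$ is odd and good for $G$, the center of $G$ is smooth, and $\sigma$ is as in Theorem \ref{pairs}.

\begin{lemma}\label{onN}
Every standard lift restricts on $\widehat{N}$ to the map $\Phi_N$ of \eqref{PhiN}.
\end{lemma}

{\it Proof}. We saw in Lemma \ref{isogeny} that $\Phi(t)=t^p$ on $T$. For $n\in N(\bZ)$ put $c(n)=n^{-1}\Phi(n)\in T^1(R)$. For each root $\alpha$ we have $nu_{\alpha}(z)n^{-1}=u_{n\alpha}(\pm z)$. Applying $\Phi$ to this identity shows that $\Phi(n)$ and $n$ have the same effect on $u_{\alpha}(z^p)$. So $\alpha(c(n))=1$ for all $\alpha$, and $c(n)$ is central. It follows that $c$ is a homomorphism from the finite group $N(\bZ)$ to the torsion free group $T^1(R)$. Hence $c$ is trivial.
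\qed

\begin{proposition}\label{base}
There is a standard lift commuting with $\sigma$.
\end{proposition}

{\it Proof}. Let $\phi_1$ be a standard lift (Proposition \ref{exist}). The map $\sigma$ preserves $N$ and permutes the parametrizations $u_{\alpha}$ up to sign. So $\phi_2=\sigma\circ\phi_1\circ\sigma$ is standard too. The two lifts agree on root subgroups, and by Lemma \ref{onN} they agree on $N$. By \eqref{mean}, $M(\phi_1,\phi_2)$ is standard. It commutes with $\sigma$ by Proposition \ref{average}.
\qed

\medskip

From now on $\phi_0$ is any standard lift commuting with $\sigma$.

\begin{proposition}\label{normalizer}
Assertions 1 and 2 of Theorem \ref{pairs} hold.
\end{proposition}

{\it Proof}. Let $q^{\sigma}=\zeta q$ with $\zeta$ central of finite order. A direct computation gives
$$qG^-=\{y\in G;\ y^{\sigma}=\zeta y\}.$$
The roots of unity in $R$ satisfy $\phi(\xi)=\xi^p$, so $\phi_0(\zeta)=\phi^{-1}(\zeta^p)=\zeta$. For $y\in qG^-$ we get
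$$\phi_0(y)^{\sigma}=\phi_0(\zeta y)=\zeta\phi_0(y).$$
So $\phi_0$ preserves $qG^-$, which contains the image of $\cH_q$. By Proposition \ref{criterion} there is a unique Chern connection, namely $\phi_q=\phi_0\cdot\Lambda$, where
\begin{equation}\label{Lambda}
\Lambda=(a^{-1}b)^{1/2},\qquad a(x)=\phi_0(x)^{\sigma}q\,\phi_0(x),\qquad b(x)=\phi_0(x^{\sigma}qx).
\end{equation}
The statement about subgroups is clear from this formula.

For $n\in N(R)$ put $n'=\phi_0(n)$. Then $a(xn)=(n')^{\sigma}a(x)n'$ and $b(xn)=(n')^{\sigma}b(x)n'$. Hence $\Lambda(xn)=(n')^{-1}\Lambda(x)n'$, and so $\phi_q(xn)=\phi_q(x)n'$. This proves assertion 1.

Now let $q\in N(\bZ)$. By Lemma \ref{onN}, $\phi_0(q)=q$. So $\Lambda(1)=1$ and $\phi_q=\phi_0$ on $N$, which gives right compatibility with $N$. The group $G^+$ is defined by $x^{\sigma}qx=q$, so it is horizontal by the first identity in \eqref{chern}. A lift induces the identity on the underlying topological space, so $S$ is horizontal too. Therefore $N\cap S$, which is smooth by (F2), is horizontal.

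Finally, let $n\in (N\cap S)(R)$. Then $(n')^{\sigma}qn'=\phi_0(n^{\sigma}qn)=q$. Hence $a(nx)=a(x)$ and $b(nx)=b(x)$, and so $\phi_q(nx)=n'\phi_q(x)$.
\qed

\medskip

Assume next that $q\in N(\bZ)$ and that $\tau=\tau_q$ preserves a Borel subgroup containing $T$. We justify the description of the roots of $S$ given in \S\ref{redintro}. The sum of the positive coroots is a regular cocharacter fixed by $\tau$. So the centralizer of $T_S$ in $G$ is $T$. Hence $T_S$ is a maximal torus of $S$, its normalizer in $S$ is $N\cap S$, and no root of $G$ is trivial on it.

We have $\tau X_{\alpha}=\pm X_{\tau\alpha}$. So $\Lie(S)$ is the direct sum of $\Lie(T_S)$, the lines spanned by the $\tau$-fixed vectors $X_{\alpha}$, and the lines spanned by the vectors $X_{\alpha}+\tau X_{\alpha}$ with $\tau\alpha\neq\alpha$. These lines are stable under $T_S$ and have nonzero weights, so they are the root spaces of $S$.

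\begin{proposition}\label{allroots}
Assertion 3 of Theorem \ref{pairs} holds.
\end{proposition}

{\it Proof}. Since $\sigma$ and $q$ are defined over $\bZ$, formula \eqref{Lambda} holds with $\Phi_0,\Phi_q$ in place of $\phi_0,\phi_q$. For $x\in S$ we have $b(x)=q$, so
\begin{equation}\label{onS}
\Phi_q(x)=\Phi_0(x)\cdot\big(\Phi_0(x)^{-\tau}\Phi_0(x)\big)^{-1/2}.
\end{equation}
If $\tau X_{\alpha}=X_{\alpha}$, then $\Phi_0(u_{\alpha}(z))=u_{\alpha}(z^p)$ lies in $S$, and \eqref{onS} gives $\Phi_q(u_{\alpha}(z))=u_{\alpha}(z^p)$.

Let now $\alpha'=\tau\alpha\neq\alpha$. The two roots have the same sign, so they are linearly independent. Their difference is not a root, because $\tau$ negates it and preserves positivity. If they lie in the same component of $\Sigma$, that component has a nontrivial diagram automorphism and is simply laced. So in every case $\alpha,\alpha'$ form a base of the roots in their span, of type $A_1\times A_1$ or $A_2$. The only roots in the cone they generate are $\alpha$, $\alpha'$ and, in type $A_2$, $\alpha+\alpha'$.

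The corresponding root subgroups generate a unipotent group $U$ of class at most $2$. As $p$ is odd, there is an exponential isomorphism $\Lie(U)\ra U$. Put
$$Y=X_{\alpha},\qquad Y'=\tau X_{\alpha},\qquad E=[Y,Y'],\qquad \psi(z,z')=\exp(zY+z'Y').$$
Then $\tau E=-E$, and the root subgroup of $S$ with tangent vector $Y+Y'$ is $z\mapsto\psi(z,z)$.

Modulo $p$ the image of $\Phi_0\circ\psi$ lies in $U$. So $\Phi_0\circ\psi$ factors through the completion of the big cell, a product of $T$ and all the root subgroups in a suitable order. Its coordinates are restricted power series in $z,z'$. We use the identity $\Phi_0(txt^{-1})=t^p\Phi_0(x)t^{-p}$ for $t\in T$. It shows that the coordinate belonging to a root $\gamma$ involves only monomials $z^i(z')^j$ with $i\alpha+j\alpha'=p\gamma$. It also shows that the coordinate in $T$ is constant, hence equal to $1$.

So only the coordinates belonging to $\alpha$, $\alpha'$ and $\alpha+\alpha'$ can be nonzero, and they are constant multiples of $z^p$, $(z')^p$ and $(zz')^p$. Setting $z'=0$ or $z=0$, and using that $\Phi_0$ is standard, determines the first two constants. We obtain
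$$\Phi_0(\psi(z,z'))=\psi(z^p,(z')^p)\cdot\exp\big(c(zz')^pE\big)$$
for some $c\in pR$. In particular $\Phi_0(\psi(z,z))=\psi(z^p,z^p)\cdot h$, where $h=\exp(cz^{2p}E)$ satisfies $h^{-\tau}=h$ and $h\equiv 1$ mod $p$. Since $\psi(z^p,z^p)$ is fixed by $\tau$, formula \eqref{onS} gives
$$\Phi_q(\psi(z,z))=\psi(z^p,z^p)\cdot h\cdot(h^2)^{-1/2}=\psi(z^p,z^p).$$
\qed

\begin{proposition}\label{all}
Assertion 4 of Theorem \ref{pairs} holds.
\end{proposition}

{\it Proof}. Let $\tau$ be an involution of $G$. It acts on the smooth scheme of pairs consisting of a Borel subgroup and a maximal torus in it. The fixed locus is smooth by (F2) and has a $k$-point by (F3). So it has an $R$-point $(B,T)$.

Choose bases $X_{\alpha}$ of the simple root spaces such that $\tau X_{\alpha}=X_{\tau\alpha}$ whenever $\tau\alpha\neq\alpha$. For the other simple roots we automatically have $\tau X_{\alpha}=\pm X_{\alpha}$. With respect to this pinning, $\tau$ is the product of a pinned automorphism and an element of the adjoint torus on which all roots take the values $\pm 1$. Both factors are defined over $\bZ$ in the Chevalley model given by the pinning. So we can take $x^{\sigma}=x^{-\tau}$ and $q=1$.

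Now fix $\sigma$, and let $\tau$ differ from $x\mapsto x^{-\sigma}$ by an element of $(G/Z)(R)$. As $Z$ is smooth, this element lifts to $G(R)$, so $x^{\tau}=q^{-1}x^{-\sigma}q$ with $q\in G(R)$. The relation $\tau^2=1$ gives $q^{\sigma}=\zeta q$ with $\zeta\in Z(R)$, and then $\zeta^{\sigma}=\zeta^{-1}$. Write $\zeta=\zeta_0\zeta_1$ in $Z(R)$, with $\zeta_0$ of finite order and $\zeta_1\equiv 1$ mod $p$. This decomposition is unique, so $\zeta_1^{\sigma}=\zeta_1^{-1}$. The element $q'=\zeta_1^{1/2}q$ defines the same involution and satisfies $(q')^{\sigma}=\zeta_0q'$.
\qed

\section{General linear group}

\begin{example}\label{so3}
(Short roots). Let $p$ be odd and $\Phi_0(x)=x^{(p)}$ on $\widehat{GL_3}$. Consider
$$q=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
u(z)=\begin{pmatrix}1&z&0\\0&1&0\\-z&-z^2/2&1\end{pmatrix}\in SO_3.$$
Let $E$ be the matrix unit in position $(3,2)$, and put $\epsilon=(2^{-1}-2^{-p})z^{2p}$. Then
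$$u(z)^{(p)}=u(z^p)(1+\epsilon E),\qquad (1+\epsilon E)^tq(1+\epsilon E)=q(1+2\epsilon E).$$
So \eqref{Lambda} gives $\Lambda=(1+2\epsilon E)^{-1/2}=1-\epsilon E$, and $\Phi_q(u(z))=u(z^p)$. This confirms the correction in Remark \ref{short}.
\end{example}

\begin{example}
(Inner involutions). Let $p$ be odd. Applying Proposition \ref{base} to $x^{(p)}$, with $\sigma$ the inversion, gives the standard lift
$$\Phi_0(x)=x^{(p)}\cdot\big((x^{-1})^{(p)}\,x^{(p)}\big)^{-1/2}.$$
It commutes with inversion, and by \eqref{mean} also with transposition. Relative to this one base lift, Theorem \ref{pairs} gives Chern connections for all $q$ with $q^t=\pm q$, and also for the inner involutions $x\mapsto q^{-1}xq$ with $q^2=1$. For diagonal $q$ with $q^2=1$, assertions 2 and 3 of that theorem apply as well. By contrast, if such a $q$ is not scalar, no Chern connection exists relative to $x^{(p)}$ \cite[Theorem 1.8]{BD}.
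\end{example}

In the rest of the section the base lift is $x^{(p)}$.

\begin{proposition}\label{two}
Let $p=2$, $n\geq 2$, and $q\in GL_n(R)$ with $q^t=\pm q$. Then no lift on $\widehat{GL_n}$ is horizontal for $\cH_q(x)=x^tqx$.
\end{proposition}

{\it Proof}. Horizontality means $\Phi(x)^t\phi(q)\Phi(x)=(x^tqx)^{(2)}$. If $q^t=-q$, the left side is antisymmetric, while the right side is symmetric and invertible. This is impossible.

If $q^t=q$, let $v$ be the first column of $x$. The $(1,1)$ entries give
$$(v^{(2)})^t\phi(q)v^{(2)}\equiv (v^tqv)^2\ \ \text{mod } 4.$$
Comparing the coefficients of $v_i^2v_j^2$ for $i\neq j$, we find $q_{ij}^2\equiv q_{ii}q_{jj}$ mod $2$. So the reduction of $q$ is $ww^t$, where $w_i=\sqrt{\bar{q}_{ii}}\in k$. This matrix is singular, a contradiction.
\qed

\medskip

Let $p$ be odd again, and fix $i\in R$ with $i^2=-1$. As in \cite{BD}, let $GL_r^c\subset GL_{2r}$ be the group of matrices $z=\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)$, and let $c:GL_r^c\ra GL_r$ be the homomorphism $c(z)=a+ib$. A {\it hermitian} matrix is an element $q\in GL_r^c(R)$ with $q^t=q$. Its Chern connection $\phi_q$ preserves $GL_r^c$.

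\begin{proposition}\label{hermitian}
Let $q$ be any hermitian matrix. There is no lift $\phi_{GL_r}$ on $\widehat{GL_r}$ such that $c\circ\phi_q=\phi_{GL_r}\circ c$ on $\widehat{GL_r^c}$.
\end{proposition}

{\it Proof}. Put $c'(z)=a+\phi(i)b=a+i^pb$; this map is additive and multiplicative. If $\phi_{GL_r}$ existed, $c'(\Phi_q(z))$ would be a function of $c(z)$. It would then be constant along the curve $z(\lambda)$, $\lambda\in{\mathbb G}_m$, with scalar blocks $a=(1+\lambda)/2$ and $b=(1-\lambda)/2i$, because $c(z(\lambda))=1$.

On this curve $z$ is central in $GL_r^c$, and $z^tqz=\lambda q$. The matrices $c'(z^{(p)})$ and $c'((z^{(p)})^t)$ are the scalars
$$P_{\pm}=2^{-p}\big((1+\lambda)^p\pm(1-\lambda)^p\big),$$
with the upper and the lower sign respectively. Put $K=c'(\phi(q)^{-1}q^{(p)})$, a constant matrix. Since $y^{1/2}\equiv(1+y)/2$ mod $p^2$ when $y\equiv 1$ mod $p$, formula \eqref{Lambda} gives
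$$2c'(\Phi_q(z(\lambda)))\equiv P_++\lambda^pP_-^{-1}K\ \ \text{mod } p^2.$$
Now $\lambda^{-p}P_-$ is a polynomial in $\lambda^{-1}$ that is congruent to $1$ modulo $p$. So, modulo $p^2$, the second term contains no positive power of $\lambda$. The coefficient of $\lambda^2$ in $P_+$ is $2^{1-p}\binom{p}{2}$, which is nonzero modulo $p^2$. Hence $c'(\Phi_q(z(\lambda)))$ is not constant.
\qed

\end{document}
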